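\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pp}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Rk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\Leg}{\mathcal L}
\newcommand{\Dis}{\mathcal D}
\newcommand{\He}{\operatorname{He}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stability of a system coupled to a heat equation:\\ necessity and sharp order of the Legendre LMIs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudouin, Seuret and Gouaisbaut introduced linear matrix inequalities (LMIs), indexed by a polynomial order $N$, which are sufficient for the exponential stability of an ordinary differential system coupled to a heat equation. They asked whether every stable system satisfies them at some order. We prove that it does, with no additional hypothesis and for a vector valued heat equation. We then determine the smallest feasible order of every stable system, up to a constant factor, by an explicit formula in its frequency response. Near a generic oscillatory stability boundary we determine this order up to an additive constant: it is equivalent to $\log(1/\delta)/(2\log\log(1/\delta))$ as the decay rate $\delta$ tends to zero. It stays bounded near a simple root at the origin, and it grows like $\gamma^{-1/4}$ on a class of systems whose diffusivity $\gamma$ tends to zero.
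\end{abstract}

\section{Introduction}

A finite dimensional plant with a diffusive actuator or sensor is modeled by an ordinary differential equation (ODE) coupled to a heat equation through its boundary, see e.g.\ \cite{Krstic}. To test the stability of such a loop, Baudouin, Seuret and Gouaisbaut \cite{BSG} added to the energy a quadratic form in the ODE state and in the first $N+1$ Legendre moments of the temperature. Bessel's inequality then gives a sufficient LMI condition for each $N$. Two questions are left open in \cite{BSG}. Does stability imply feasibility for some $N$? And is the smallest such $N$ related to the decay rate, as their simulations suggest?

Several other sufficient LMI conditions have since been obtained for ODE--reaction--diffusion systems, using Legendre polynomials \cite{BSGrd}, eigenfunctions \cite{LP} or partial integral operators \cite{Das}. Spectral criteria and certificates of instability are given in \cite{BLV}. The result closest to ours concerns time delay systems. Bajodek, Seuret and Gouaisbaut \cite{BSGdelay} proved that the Legendre LMIs of \cite{SG} are necessary at a large enough order, and bounded that order from above, by approximating the complete Lyapunov--Krasovskii functional. We are not aware of such a converse for the LMIs of \cite{BSG}, nor of matching upper and lower bounds on the order in either setting. (Both settings are also studied in the thesis \cite{Thesis}, which we have not been able to consult.)

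This article answers the two questions, for the LMIs of \cite{BSG} without any modification. Theorem~\ref{main} shows that they are necessary, and gives the smallest feasible order up to a factor which is independent of the matrices, of the ODE dimension and of the diffusivity. Theorem~\ref{regimes} describes this order in three limits. We do not approximate a converse Lyapunov functional. We use duality, in the spirit of the proofs of the Kalman--Yakubovich--Popov lemma in \cite{Rantzer,BV}. If the LMIs fail, the moment equations have a spurious solution, whose frequency is a matrix. Upper bounds on the order come from excluding spurious solutions, and lower bounds from constructing them.

\emph{Notation.} We write $\Cp=\{\re s\ge0\}$ and $\He(P)=P+P^*$. Euclidean and induced norms are denoted $|\cdot|$, the norm of $L^2(0,1)$ is $\|\cdot\|$, and $\ip{\cdot}{\cdot}$ stands for either inner product. A prime is a derivative in $x$, and integrals without limits are over $x\in(0,1)$. The shifted Legendre polynomials $\Leg_k$ satisfy $\Leg_k(1)=1$ and $\|\Leg_k\|^2=1/(2k+1)$. The orthogonal projection on the space $\mathbb P_k$ of polynomials of degree at most $k$ is $\Pi_k$, and $E_k(f)=\|f-\Pi_kf\|$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide positive constants which depend only on the number $m$ of heat equations. The same holds for the constants $c_0,c_1,\dots$

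\emph{Outline.} Section~\ref{Problem} describes the system and Section~\ref{Tools} gathers the tools. The main theorem is stated and proved in Section~\ref{Stability}. Section~\ref{Examples} treats the three limits and the example of \cite{BSG}.

\section{Problem Description}\label{Problem}

\subsection{A coupled system}

Let $A\in\R^{n\times n}$, $B\in\R^{n\times m}$, $C\in\R^{m\times n}$ and $\gamma>0$. We study
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\dot X(t)=AX(t)+Bu(1,t), & t>0,\\
\partial_tu(x,t)=\gamma\,\partial_{xx}u(x,t), & x\in(0,1),\ t>0,\\
u(0,t)=CX(t),\quad \partial_xu(1,t)=0, & t>0.
\end{array}\right.
\end{equation}
The case of \cite{BSG} is $m=1$. Rescaling time replaces $(A,B,\gamma)$ by $(A/\gamma,B/\gamma,1)$, and divides the matrix $\Psi_N(\gamma)$ of \cite{BSG} by $\gamma$. We therefore take $\gamma=1$ unless stated otherwise.

\subsection{Solutions and stability}

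In the variables $(X,u-CX)$, the generator of \eqref{sys} is a nonpositive self-adjoint operator plus a perturbation bounded from its form domain to $\R^n\times L^2$. By the theory of analytic semigroups \cite[Section~6.3]{Pazy}, each $(X^0,u^0)\in\R^n\times H^1$ with $u^0(0)=CX^0$ gives a unique solution, continuous in $\R^n\times H^1$ and classical for $t>0$.

\begin{definition}
System \eqref{sys} is exponentially stable if there are $K,\delta>0$ such that all these solutions satisfy $|X(t)|^2+\|u(t)\|_{H^1}^2\le Ke^{-2\delta t}(|X^0|^2+\|u^0\|_{H^1}^2)$.
\end{definition}

\subsection{Frequency response}

For $s\in\Cp$, let $\mu=\sqrt s$, so that $|\arg\mu|\le\pi/4$, and set
\[
u_s(x)=\frac{\cosh(\mu(1-x))}{\cosh\mu},\qquad
\phi_s(x)=\frac{\sinh(\mu x)}{\mu\cosh\mu},\qquad
G(s)=u_s(1)=\frac1{\cosh\mu}.
\]
These functions are holomorphic in $s$ near $\Cp$, and the product formula for $\cosh$ gives $|G|\le1$ on $\Cp$. Define
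\[
\Delta(s)=sI-A-G(s)BC,\qquad W(s)=C\Delta(s)^{-1}B.
\]
The zeros of $\det\Delta$ are called the \emph{roots} of the system. Note that $|W(-i\omega)|=|W(i\omega)|$, and that $sW(s)\to CB$ as $|s|\to\infty$ in $\Cp$.

\section{Main tools}\label{Tools}

\subsection{Lyapunov functional and LMIs}

Fix $N\ge0$. A pair $(X,u)$ is \emph{admissible} if $u\in H^2$, $u(0)=CX$ and $u'(1)=0$. For such a pair let
\[
U_N=\Big(\int u\Leg_k\Big)_{k\le N},\qquad z=(X,U_N),\qquad \xi=(X,u(1),u'(0),U_N).
\]
Each vector $\xi$ comes from exactly one admissible pair with $u\in\mathbb P_{N+4}$. Indeed, the dimensions agree, and $\xi=0$ forces $u=x^2(1-x)^2q$ with $q\in\mathbb P_N$ and $\ip uq=0$, hence $u=0$.

By integration by parts, $\Pi_{N+1}u'$ and $\Pi_{N+2}u''$ are linear functions of $\xi$. For $a\ge0$ we can thus define real matrices $J$, $F$ and $\Sigma_a=\Sigma_a^\top$ by
\begin{gather}
J\xi=z,\qquad F\xi=\Big(AX+Bu(1),\ \Big(\int u''\Leg_k\Big)_{k\le N}\Big),\nonumber\\
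\xi^*\Sigma_a\xi=\sigma(X,u):=-\re\ip{C(AX+Bu(1))+au(0)}{u'(0)}-\Dis(u),\label{sigma}\\
\Dis(u):=\tfrac a2\|\Pi_{N+1}u'\|^2+\|\Pi_{N+2}u''\|^2.\nonumber
\end{gather}
These formulas hold for complex pairs as well. The functional of \cite{BSG} is $V=z^\top\Phi z+\alpha\|u\|^2+\beta\|u'\|^2$, and the LMIs of order $N$ are
\begin{equation}\label{LMI}
\alpha>0,\quad\beta>0,\quad\Phi\succ0,\qquad \Psi_N:=\He(J^\top\Phi F)+2\beta\,\Sigma_{\alpha/\beta}\prec0 .
\end{equation}
For $m=1$ this is the condition of \cite[Theorem~1]{BSG}: the matrices $\Psi_{N,2}$ and $\Psi_{N,3}$ there represent $\|\Pi_{N+1}u'\|^2$ and $\|\Pi_{N+2}u''\|^2$, and $\widetilde\Psi_N$ collects the other terms. By homogeneity we always take $2\beta=1$ and write $a=\alpha/\beta$.

The next property recalls the result of \cite{BSG}, together with the padding argument of \cite{SG}.

\begin{Pp}\label{suff}
If \eqref{LMI} is feasible at order $N$, then \eqref{sys} is exponentially stable and \eqref{LMI} is feasible at order $N+1$.
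\end{Pp}
\begin{proof}
Integration by parts and Bessel's inequality give $\dot V\le\xi^\top\Psi_N\xi-\alpha\|u'\|^2$ along solutions. Since $\|u\|\le|CX|+\|u'\|$, both $V$ and $|X|^2+\|u'\|^2$ are equivalent to $|X|^2+\|u\|_{H^1}^2$, and stability follows.

At order $N+1$, use $\operatorname{diag}(\Phi,0)$ and consider a nonzero admissible pair with $u\in\mathbb P_{N+5}$. The new quadratic form is at most $\xi^\top\Psi_N\xi$, where $\xi$ is the vector of order $N$. If $\xi=0$, it is at most $-\|u''\|^2<0$. So it is negative definite, and it remains so when a small multiple of $I$ is added to $\operatorname{diag}(\Phi,0)$.
\end{proof}

\subsection{Properties of Legendre polynomials}

We use the formulas of Rodrigues and Laplace, and the identities (see \cite{Szego})
\begin{equation}\label{leg}
2(2k+1)\Leg_k=(\Leg_{k+1}-\Leg_{k-1})'\quad(k\ge1),\qquad
|\Leg_k^{(j)}(0)|=\Leg_k^{(j)}(1)=\frac{(k+j)!}{j!\,(k-j)!}\quad(j\le k).
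\end{equation}
Integration by parts gives $\|\Leg_k'\|\lesssim k$ and $\|\Leg_k''\|\lesssim k^3$. The Cauchy--Schwarz inequality then yields the classical inverse estimates
\begin{equation}\label{markov}
|q(0)|+|q(1)|\lesssim M\|q\|,\qquad\|q'\|\lesssim M^2\|q\|\qquad(q\in\mathbb P_M,\ M\ge1).
\end{equation}

\begin{Pp}\label{lift}
For $M\ge8$ there is a real linear map $\mathcal B_M$, with values in the span of $\{\Leg_k:M/2<k\le M\}$, such that $b=\mathcal B_M(y_0,y_1,d_0,d_1)$ satisfies $b(j)=y_j$, $b'(j)=d_j$ for $j=0,1$, and
\[
\|b\|\lesssim M^{-1}(|y_0|+|y_1|)+M^{-3}(|d_0|+|d_1|).
\]
\end{Pp}
\begin{proof}
Split $b$ into its even and odd parts about $x=1/2$. Let $\mathcal I$ be the set of indices of one parity in $(M/2,M]$, and $\lambda_k=k(k+1)$. For each part we must solve $\sum_{\mathcal I}x_k=y$ and $\sum_{\mathcal I}\lambda_kx_k=d$. Let $\bar\lambda$ be the mean of the $\lambda_k$ over $\mathcal I$ and $Q=\sum_{\mathcal I}(\lambda_k-\bar\lambda)^2\asymp M^5$. Take
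\[
x_k=y/\#\mathcal I+(d-\bar\lambda y)(\lambda_k-\bar\lambda)/Q.
\]
Then $\|\sum x_k\Leg_k\|^2\le M^{-1}\sum|x_k|^2\lesssim M^{-2}|y|^2+M^{-6}|d|^2$.
\end{proof}

\begin{Pp}\label{moments}
Let $s\in\Cp\setminus\{0\}$ and $b_k=\int u_s\Leg_k$. Then
\begin{gather}
\|u_s^{(j)}\|\lesssim|\mu|^{j-1/2}\quad(j=0,1,2),\qquad|\mu|E_0(u_s)\lesssim\|u_s'\|,\label{norms}\\
|b_k|\lesssim|\mu|^{-1}\Big(1+\frac k{2|\mu|}\Big)^{-k},\label{up}\\
\min\{E_{M-1}(u_s),E_{M-1}(\mu\phi_s)\}\gtrsim\frac M{|\mu|}\Big(1+\frac{12M}{|\mu|}\Big)^{-3M}\qquad(M\ge2).\label{low}
\end{gather}
\end{Pp}
\begin{proof}
Write $\mu=\mu_1+i\mu_2$, so that $|\mu_2|\le\mu_1$. In this sector $|\cosh\mu|\asymp e^{\mu_1}$ and $|\tanh\mu|\asymp|\mu|/(1+|\mu|)$. Hence $|u_s^{(j)}(x)|\lesssim|\mu|^je^{-\mu_1x}$. Together with $\mu(u_s-G(s))=-\tanh(\mu(1-x)/2)\,u_s'$, this gives \eqref{norms}.

Let $I_k=\int e^{\mu(x-1/2)}\Leg_k$. By parity about $x=1/2$, the $k$-th moment of $u_s$, and that of $\mu\phi_s$, is one of
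\begin{equation}\label{parity}
\pm I_k\frac{\cosh(\mu/2)}{\cosh\mu},\qquad\pm I_k\frac{\sinh(\mu/2)}{\cosh\mu}.
\end{equation}

By Laplace's formula, $I_k$ is the mean of $e^{\mu x_3/2}(x_3+ix_1)^k$ over the unit sphere of $\R^3$. Write $x_3+ix_1=re^{i\vartheta}$ and shift $\vartheta$ to $\vartheta+i\eta$, with $\eta\ge0$. Then $I_k$ is $e^{-k\eta}$ times the mean of $e^{\mu(x_3\cosh\eta-ix_1\sinh\eta)/2}(x_3+ix_1)^k$. The real part of the exponent is a linear form whose norm $\ell$ satisfies
\[
\tfrac12\mu_1\le\ell\le\tfrac12\mu_1\sqrt{\cosh2\eta}\le\tfrac12\mu_1+|\mu|(\cosh\eta-1).
\]
By rotation invariance, $|I_k|\le e^{-k\eta+|\mu|(\cosh\eta-1)}\int e^{\mu_1(x-1/2)}$. Choose $e^\eta=1+t$ with $t=k/|\mu|$. The first factor becomes $[(1+t)^{-1}e^{t/(2+2t)}]^k$, which is at most $(1+t/2)^{-k}$ because $e^y\le1/(1-y)$ for $y<1$. The integral is at most $e^{\mu_1/2}/\mu_1$. With \eqref{parity}, this proves \eqref{up}.

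By \eqref{leg}, $I_{k-1}=I_{k+1}+(4k+2)I_k/\mu$ for $k\ge1$. Induction gives
\[
\max\{|I_k|,|I_{k+1}|\}\ge|I_0|(1+6k/|\mu|)^{-k}.
\]
Since $I_0\cosh(\mu/2)/\cosh\mu=\tanh(\mu)/\mu$, the numbers \eqref{parity} have modulus $\gtrsim|\mu|^{-1}(1+1/|\mu|)^{-2}|I_k/I_0|$. Summing their squares with the weights $2k+1$ over $M\le k\le2M$ gives \eqref{low}.
\end{proof}

\subsection{Polynomial approximation of the heat modes}

The resolution of polynomials of degree about $\nu$ at frequency $\omega>0$ will be measured by
\[
\theta_\nu(\omega)=\big(1+\nu/\sqrt\omega\big)^{-\nu}.
\]
This decreases with $\nu$, and it is at least $1/e$ when $\omega\ge\nu^4$. For $M\ge10$, put $\tilde u=u_s-\Pi_Mu_s$ and
\begin{equation}\label{vs}
v_s=\Pi_Mu_s+\mathcal B_M\big(\tilde u(0),\tilde u(1),0,\tilde u'(1)\big),\qquad g_s=v_s-u_s,\qquad l_s(x)=(v_s-v_s''/s)(1-x).
\end{equation}
Thus $v_s,l_s\in\mathbb P_M$, $v_s(0)=1$, $v_s(1)=G(s)$ and $v_s'(1)=0$. Moreover $g_s$ is orthogonal to $\Leg_k$ for $k\le M/2$. Since $v_0=1$, the functions $v_s$, $v_s'/s$ and $l_s$ are holomorphic near $\Cp$. As $u_s''=su_s$, we have
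\[
\|l_s\|\le\varepsilon(s):=\|g_s\|+\|g_s''\|/|s|.
\]

\begin{Lem}\label{approx}
For $s\in\Cp\setminus\{0\}$,
\[
\varepsilon(s)\lesssim\frac1M\min\Big\{1,\frac{|s|}{M^4}\Big\}\,\theta_{M/2}(|s|),\qquad\|v_s''\|\lesssim M^3,\qquad\|g_s''\|\lesssim\sum_{k>M}k^4|b_k|.
\]
\end{Lem}
\begin{proof}
We have $\tilde u=\sum_{k>M}(2k+1)b_k\Leg_k$, so $\|\tilde u''\|\lesssim\sum_{k>M}k^4|b_k|$. By Property~\ref{lift}, the correction $\mathcal B_M(\cdots)$ has norm $\lesssim M^{-4}\sum_{k>M}k^4|b_k|$. With \eqref{markov}, this gives the last estimate.

Let $|s|\le M^4$ and $\theta=\theta_{M/2}(|s|)$. For $k\ge10$, Bernoulli's inequality gives $(1+k/(2|\mu|))^{k/2}\ge(k^2/(20|\mu|))^5$. So \eqref{up} yields $|b_k|\lesssim|s|^2k^{-10}\theta$ for $k>M$. Hence $\|g_s''\|\lesssim|s|^2M^{-5}\theta$ and, using Parseval's identity for $\tilde u$, $\|g_s\|\lesssim|s|^2M^{-9}\theta$. The first two estimates follow, since $\|u_s''\|\lesssim M^3$.

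Let $|s|\ge M^4$, so that $\theta\ge1/e$. Then $\|u_s\|\lesssim1/M$, and \eqref{markov} gives $|\tilde u(0)|+|\tilde u(1)|\lesssim1$ and $|\tilde u'(1)|\lesssim M^2$. Therefore $\|v_s\|\lesssim1/M$ and $\|v_s''\|\lesssim M^3$, which gives $\varepsilon(s)\lesssim1/M$.
\end{proof}

\subsection{Matrix frequencies and duality}

An $r\times r$ matrix $S$ is \emph{accretive} if $R:=S+S^*\succeq0$. Its spectrum then lies in $\Cp$. On a tensor product $\mathcal E\otimes\mathbb C^r$, the matrices $S$ and $R$ act on the second factor, and $A,B,C$ on the first. Let $f$ be holomorphic near $\Cp$, with values in the linear maps between two finite dimensional Hilbert spaces. We write $f(S)$ for the block operator $(f_{ij}(S))$. Algebraic identities between such functions remain true at $s=S$. The spaces $\mathbb P_M$ always carry the $L^2$ norm.

\begin{Lem}\label{calc}
Let $S$ be accretive. If $f$ is bounded on $\Cp$, then $|f(S)|\le\sup_{\omega\in\R}|f(i\omega)|$. If $f(s)=O(1/|s|)$ at infinity in $\Cp$, then
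\[
|R^{1/2}f(S)|^2\le\frac1{2\pi}\int_\R|f(i\omega)|^2d\omega.
\]
\end{Lem}
\begin{proof}
By continuity, we may replace $S$ by $S+\epsilon I$ with $\epsilon>0$. The first bound is von Neumann's inequality for matrix valued functions, transferred to the half plane by the Cayley transform \cite{SzNF}. For the second, Cauchy's formula gives $f(S)=\frac1{2\pi}\int_\R f(i\omega)\otimes(S-i\omega)^{-1}d\omega$, and Plancherel's theorem gives
\[
\frac1{2\pi}\int_\R|R^{1/2}(S-i\omega)^{-1}y|^2d\omega=\int_0^\infty|R^{1/2}e^{-tS}y|^2dt=|y|^2 .
\]
The Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{Lem}\label{defect}
Let $S$ be accretive and $10\le M\le N+1$. If $p\in H^2$ satisfies $p'(1)=0$ and $\Pi_N(Sp-p'')=0$, then $p(1)-G(S)p(0)=\int l_Sp'$.
\end{Lem}
\begin{proof}
Let $\psi_s(x)=-v_s'(1-x)/s\in\mathbb P_N$. Then $\psi_s(0)=0$, and $s\psi_s$ is the derivative of $v_s(1-\cdot)$. Integrating by parts,
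\[
0=\int\psi_S(Sp-p'')=p(1)-G(S)p(0)-\int v_S(1-\cdot)p'+\int\psi_S'p'.\qedhere
\]
\end{proof}

\begin{Lem}\label{dual}
There is $c_0>0$ with the following property. Assume that there is no root in $\Cp$, that $10\le M\le N+1$, that $a\ge0$, and that
\begin{equation}\label{inf}
|CB|<\max\{N+2,\ c_0N^2\sqrt a\}.
\end{equation}
If \eqref{LMI} is infeasible at order $N$, there exist a real accretive $r\times r$ matrix $S$ and $p\in\mathbb P_{N+4}$, with values in $\R^m\otimes\R^r$, such that $y=p(0)$ satisfies
\begin{gather}
p'(1)=0,\qquad\Pi_N(Sp-p'')=0,\qquad y=W(S)\int l_Sp',\label{ob1}\\
0<\Dis(p)=\tfrac a2\|\Pi_{N+1}p'\|^2+\|p''\|^2\le-\ip{(S+a)y}{p'(0)}.\label{ob2}
\end{gather}
\end{Lem}
\begin{proof}
We first show that $\Sigma_a$ is negative definite on $\ker J$. A nonzero element of $\ker J$ is a pair $(0,p)$ with $p\in\mathbb P_{N+4}$, $p(0)=p'(1)=0$, $\Pi_Np=0$ and $p''\neq0$. For it, $\sigma=-\ip{CBp(1)}{p'(0)}-\Dis(p)$. Since $\int p'\Leg_k=p(1)$ for $k\le N+1$, we have
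\[
(N+2)|p(1)|=\|\Pi_{N+1}p'\|\le\|p''\|,\qquad|p'(0)|\le\|p''\|.
\]
So $|p(1)||p'(0)|\le\Dis(p)/(N+2)$. Also $p'(0)=-\int bp''$ with $b=\mathcal B_N(1,0,0,0)$. Hence $|p'(0)|\lesssim\|p''\|/N$ and $N^2\sqrt a\,|p(1)||p'(0)|\lesssim\Dis(p)$. For $c_0$ small, \eqref{inf} gives $\sigma<0$.

The open convex set $\{\He(J^\top\Phi F)+\Sigma_a+Y:\Phi\succ0,\ Y\succ0\}$ does not contain $0$. This includes the case $a=0$, because a strict inequality would persist for small $a>0$. By separation, there is a symmetric $Z\neq0$ with
\[
Z\succeq0,\qquad\He(FZJ^\top)\succeq0,\qquad\tr(Z\Sigma_a)\ge0.
\]
Rotating the columns of $Z^{1/2}$, write $Z=\Xi\Xi^\top+\Xi_0\Xi_0^\top$ with $J\Xi$ injective and $J\Xi_0=0$. By the first paragraph, $\Xi$ has $r\ge1$ columns and $\tr(\Xi^\top\Sigma_a\Xi)\ge0$.

If $(J\Xi)^\top\zeta=0$, the nonnegative form $\He(F\Xi(J\Xi)^\top)$ vanishes at $\zeta$. Hence $J\Xi(F\Xi)^\top\zeta=0$, and so $(F\Xi)^\top\zeta=0$. It follows that $F\Xi=J\Xi S^\top$ for a matrix $S$, which is accretive because $J\Xi$ is injective.

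Collect the $r$ polynomial pairs given by the columns of $\Xi$ into one pair $(X,p)$. Then $SX=AX+Bp(1)$ and $\Pi_N(Sp-p'')=0$, and the trace inequality is the right inequality in \eqref{ob2}. By Lemma~\ref{defect}, $\Delta(S)X=B\int l_Sp'$, which gives \eqref{ob1}. If $p''=0$, then $p'=0$, so $X=0$ and $p=0$. This is impossible, so $\Dis(p)>0$.
\end{proof}

\section{Stability Analysis}\label{Stability}

\subsection{Necessity and sharp order}

For an integer $\nu\ge1$, write $\Lambda=\nu^4$ and $W_\nu(\omega)=\theta_\nu(\omega)|W(i\omega)|$. For $\Omega\ge\Lambda$, set
\begin{equation}\label{Gamma}
\varrho(\omega)=\frac\omega\Omega+\frac{\min\{\omega,\Omega\}}\Lambda,\qquad
\Gamma_\nu(\Omega)=\sup_{\omega>0}\varrho(\omega)W_\nu(\omega)+\frac1\Lambda\Big(\Omega\int_0^\Omega W_\nu(\omega)^2d\omega\Big)^{1/2}.
\end{equation}
Finally, let
\[
\Gamma_\nu=\inf_{\Omega\ge\Lambda}\Gamma_\nu(\Omega),\qquad\mathcal N=\min\{\nu\ge1:\ \Gamma_\nu\le1\}.
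\]
The integer $\mathcal N$ depends only on the gain $\omega\mapsto|W(i\omega)|$. The parameter $\Omega$ reflects the choice of the weights in $V$: it corresponds to $\alpha/\beta=\Omega^2/\Lambda$.

\begin{thm}\label{main}
For any $A,B,C$, the following statements are equivalent:
\begin{itemize}
\item[(i)] system \eqref{sys} is exponentially stable;
\item[(ii)] it has no root in $\Cp$;
\item[(iii)] the LMIs \eqref{LMI} are feasible at some order $N$.
\end{itemize}
When they hold, $\mathcal N$ is finite, the LMIs are feasible exactly for the orders $N\ge N_{\min}$, and
\begin{equation}\label{sharp}
c\,\mathcal N\le N_{\min}+1\le c'\,\mathcal N ,
\end{equation}
where $c,c'>0$ depend only on $m$. In the setting of \cite{BSG} they are absolute constants.
\end{thm}

\begin{Rk}
For $\nu\ge2$, Bernoulli's inequality gives $\theta_\nu(\omega)\le4\omega/\Lambda$. For $\omega\ge\Lambda$ and any $\Omega\ge\Lambda$, one has $\varrho(\omega)\ge\sqrt{\omega/\Lambda}$. Taking $\Omega=\Lambda$ for the upper bound, we get
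\begin{equation}\label{simple}
\Gamma_\nu\ge\frac1{e\nu^2}\sup_{\omega\ge\nu^4}\sqrt\omega\,|W(i\omega)|\quad(\nu\ge1),\qquad
\Gamma_\nu\le\frac6{\nu^4}\sup_{\omega>0}\omega|W(i\omega)|\quad(\nu\ge2).
\end{equation}
In particular $N_{\min}\lesssim1+(\sup_\omega\omega|W(i\omega)|)^{1/4}$.
\end{Rk}

\begin{Rk}
There is also a test without unspecified constants. Suppose that no root lies on the imaginary axis. Take $N\ge9$ and $M=N+1$ in \eqref{vs} such that
\[
|CB|<N+2,\qquad\eta:=\sup_{\omega>0}\omega|W(i\omega)|\,\|l_{i\omega}\|<1.
\]
By Lemma~\ref{approx}, this holds for large $N$. Then \eqref{sys} is stable if and only if \eqref{LMI} is feasible at this one order. Indeed, for a stable system with infeasible LMIs, Lemma~\ref{dual} with $a=0$ and Lemma~\ref{calc} would give $0<\|p''\|^2\le|Sy||p'(0)|\le\eta\|p''\|^2$.
\end{Rk}

\subsection{Proof of the Stability Theorem}

Property~\ref{suff} gives (iii)$\Rightarrow$(i) and the monotonicity in $N$. If $\Delta(s)X=0$ with $s\in\Cp$ and $X\neq0$, then $e^{st}(X,u_sCX)$ is a solution which does not decay, so (i)$\Rightarrow$(ii). From now on we assume (ii). Then $\mathcal N$ is finite by \eqref{simple}. It remains to prove the two bounds in \eqref{sharp}, since the upper one contains (iii).

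\medskip\noindent\textbf{A scaling inequality.} For all integers $j,\nu\ge1$,
\begin{equation}\label{scale}
\Gamma_{j\nu}\le4\Gamma_\nu/j.
\end{equation}
Let $g=\Gamma_\nu(\Omega)$. We have $W_{j\nu}\le W_\nu\le g\Omega/\omega$, $W_\nu\le g\Lambda/\Omega$ on $[\Omega,\infty)$, and $\int_0^\Omega W_\nu^2\le g^2\Lambda^2/\Omega$.

If $\Omega\ge j^2\Lambda$, take $\Omega'=j^2\Omega$. The new weight is at most $\varrho/j^2$, and $\int_0^{\Omega'}W_\nu^2\le j^2g^2\Lambda^2/\Omega$. So $\Gamma_{j\nu}(\Omega')\le2g/j^2$.

If $\Omega<j^2\Lambda$, take $\Omega'=j^4\Lambda$. The new weight is at most $2\omega/\Omega'$, and $\int_0^\infty W_\nu^2\le g^2(\Lambda^2/\Omega+\Omega)\le2j^2g^2\Lambda$. So $\Gamma_{j\nu}(\Omega')\le2g/j^2+\sqrt2g/j$. This proves \eqref{scale}.

\medskip\noindent\textbf{Upper bound.} By \eqref{scale}, it suffices to show that \eqref{LMI} is feasible at order $N=10\nu$ whenever $g=\Gamma_\nu(\Omega)$ is below a small constant. Suppose it is not. Take $M=N$ and $a=\Omega^2/\Lambda$. Letting $\omega\to\infty$ in \eqref{Gamma} gives $|CB|\le g\Omega=g\nu^2\sqrt a$, so \eqref{inf} holds for small $g$. Let $S,p,y$ be given by Lemma~\ref{dual}, and $D=\Dis(p)^{1/2}$. Then
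\begin{equation}\label{PD}
\|p''\|\le D,\qquad\|\Pi_Np'\|\lesssim N^2D/\Omega .
\end{equation}

\emph{Step 1: the flux $p'(0)$.} With $b=\mathcal B_N(1,0,0,0)$, we have $p'(0)=-\int b'p'-\int bp''$. Property~\ref{lift}, \eqref{markov} and \eqref{PD} give $|p'(0)|\lesssim D/N$.

With $b=\mathcal B_N(0,0,1,0)$, the identity $\int b'(Sp-p'')=0$ reads
\[
p'(0)=Sq_0+q_1,\qquad q_0=\int bp',\qquad q_1=-\int b''p'.
\]
The same estimates, and $|R^{1/2}q_0|^2=2\ip{Sq_0}{q_0}$, give
\[
|q_0|\lesssim\frac D{N\Omega},\qquad|q_1|\lesssim\frac{\Lambda D}{N\Omega},\qquad|Sq_0|\lesssim\frac DN,\qquad|R^{1/2}q_0|\lesssim\frac D{N\sqrt\Omega}.
\]

\emph{Step 2: splitting at frequency $\Omega$.} Let $\zeta(s)=(s+a)/(s+\Omega)$, $Y_1=\Omega\zeta(S)y$ and $Y_2=S\zeta(S)y$. Then $(S+a)y=Y_1+Y_2$ and $SY_1=\Omega Y_2$. Therefore
\[
\ip{(S+a)y}{p'(0)}=\ip{Y_2}{p'(0)}+\ip{Y_1}{q_1}+\ip{RY_1}{q_0}-\Omega\ip{Y_2}{q_0}.
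\]
By \eqref{ob2} and Step~1,
\begin{equation}\label{key}
ND\lesssim|Y_2|+\frac\Lambda\Omega|Y_1|+\frac1{\sqrt\Omega}|R^{1/2}Y_1|.
\end{equation}

\emph{Step 3: closing the loop.} We have $y=W(S)\int l_S\Pi_Np'$. By Lemma~\ref{approx} and \eqref{PD},
\[
|W(i\omega)|\,\|l_{i\omega}\|\,\|\Pi_Np'\|\lesssim\frac{ND}\Omega\min\{1,\omega/\Lambda\}\,W_\nu(\omega).
\]
Moreover $|\zeta(i\omega)|\le\Omega/\Lambda$, $\ \omega|\zeta(i\omega)|\le\Omega\varrho(\omega)$ and $\min\{1,\omega/\Lambda\}\le\varrho(\omega)$. The first part of Lemma~\ref{calc} thus gives $|Y_2|\lesssim gND$ and $(\Lambda/\Omega)|Y_1|\lesssim gND$. The second part gives
\[
\frac{|R^{1/2}Y_1|^2}{\Omega}\lesssim\frac{N^2D^2}\Omega\Big(\frac{\Omega^2}{\Lambda^2}\int_0^\Omega W_\nu^2\,d\omega+\int_\Omega^\infty\frac{g^2\Omega^2}{\omega^2}\,d\omega\Big)\le2g^2N^2D^2 .
\]
So \eqref{key} reads $ND\lesssim gND$. As $D>0$, this is impossible for small $g$.

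\medskip\noindent\textbf{Lower bound.} Suppose that \eqref{LMI} holds at order $N$, with some $\Phi$ and $a$. Set
\[
M=N+4,\qquad\nu=c_1M,\qquad\Lambda=\nu^4,\qquad\Omega=\sqrt{\Lambda(a+\Lambda)},
\]
where the integer $c_1\ge12$ is fixed in Step~2. We prove that $\Gamma_\nu(\Omega)\lesssim1$. By \eqref{scale}, this gives $\mathcal N\lesssim N+1$.

Call a complex admissible pair an \emph{$s$-mode} if $F\xi=sJ\xi$. Suppose that $u\in H^2$ and $w\in\mathbb C^m$ satisfy
\begin{equation}\label{mode}
u'(1)=0,\quad\Pi_N(su-u'')=0,\quad u(0)=y:=W(s)w,\quad u(1)=G(s)y+w.
\end{equation}
Then $(\Delta(s)^{-1}Bw,u)$ is an $s$-mode, and $\sigma=-\re\ip{(s+a)y}{u'(0)}-\Dis(u)$. If $s$ is imaginary, the term in $\Phi$ vanishes from $\xi^*\Psi_N\xi$. So $\sigma<0$ whenever $y\neq0$.

\emph{Step 1: low frequencies.} Let $s=i\omega$ with $\omega>0$, and write $E_k=E_k(u_s)$. Given $w$, let $h$ solve
\[
sh-h''=f:=\frac{\overline{\phi_s-\Pi_N\phi_s}}{E_N(\phi_s)^2}\,w,\qquad h(0)=h'(1)=0.
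\]
Green's formula gives $h(1)=\int f\phi_s=w$, so $u=u_sy+h$ satisfies \eqref{mode}. Since $\ip h{h''}=-\|h'\|^2$ is real, $\|f\|^2=\omega^2\|h\|^2+\|h''\|^2$. Hence
\begin{equation}\label{h}
\max\{\omega\|h\|,\ \sqrt\omega\|h'\|,\ \|h''\|\}\le\|f\|=|w|/E_N(\phi_s).
\end{equation}
We have $-\ip y{u'(0)}=\|u'\|^2+\ip u{u''}$ and $su=u''+f$. Therefore
\[
-\re\ip{(s+a)y}{u'(0)}=\|u''\|^2+\re\ip f{u''}+a\big(\|u'\|^2-\re\ip uf\big).
\]
Because $\Pi_Nf=0$, it follows that
\[
\sigma\ge\big[E_{N+2}(u'')^2-\|f\|E_N(u'')\big]+a\big[\tfrac12\|u'\|^2-\|f\|E_N(u)\big].
\]
Suppose $|y|=1$ and $\|f\|\le c_2\,\omega E_{N+2}^2/E_N$, with $c_2\le1/3$. By \eqref{h}, the first bracket is at least $\omega^2E_{N+2}^2[(1-c_2)^2-c_2(1+c_2)]\ge0$. For the second, \eqref{norms} gives $\|u_s'\|\gtrsim\sqrt\omega E_N$, whereas $\|h'\|\le c_2\sqrt\omega E_N$ and $\|f\|E_N(u)\le2c_2\omega E_N^2$. We fix $c_2$ so small that this bracket is nonnegative too. Then $\sigma\ge0$, which is excluded.

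If $W(s)\neq0$, we can choose $w$ with $|y|=1$ and $|w|=1/|W(s)|$. We have thus proved, for all $\omega>0$,
\begin{equation}\label{radius}
r_N(\omega)\,|W(i\omega)|<1,\qquad r_N(\omega):=c_2\,\omega\,\frac{E_{N+2}(u_s)^2\,E_N(\phi_s)}{E_N(u_s)}.
\end{equation}
By \eqref{low} and $E_N\lesssim\omega^{-1/4}$,
\begin{equation}\label{rlow}
r_N(\omega)\gtrsim(M^4/\omega)^{3/4}\,\theta_{12M}(\omega).
\end{equation}

\emph{Step 2: high frequencies.} Given $y_0,y_1,d\in\mathbb C^m$ and $q\in\mathbb P_N$, let
\[
u=q+\mathcal B_{2M}\big(y_0-q(0),\,y_1-q(1),\,d-q'(0),\,-q'(1)\big).
\]
Then $\Pi_Nu=q$, $u(0)=y_0$, $u(1)=y_1$, $u'(0)=d$ and $u'(1)=0$. Write $Y=|y_0|+|y_1|$. Property~\ref{lift} and \eqref{markov} give
\[
\|u''\|\lesssim M^4\|q\|+M^3Y+M|d|,\qquad\|\Pi_{N+1}u'\|\lesssim M^2\|q\|+MY.
\]
For the second bound, note that $\Pi_{N+1}u'$ does not depend on $d$, so it can be estimated with $d=0$.

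We fix $c_1$ so that $q\mapsto\Pi_Nu''/s$ is a contraction of ratio $1/2$ for $|s|\ge\Lambda$. At its fixed point, $\Pi_N(su-u'')=0$ and $|s|\|q\|\le\|u''\|\lesssim M^3Y+M|d|$. Hence
\begin{equation}\label{cost}
\Dis(u)\lesssim\nu^2\Big[\frac{\Omega^2}\Lambda Y^2+\Big(1+\frac\Omega{|s|}\Big)^2|d|^2\Big].
\end{equation}

Let $s=i\omega$ with $\omega\ge\Lambda$ and $W(s)\ne0$. Take the boundary values \eqref{mode} with $|y|=1$ and $|w|=1/|W(s)|$, and take $d=-\lambda(s+a)y/|s+a|$ with $\lambda>0$. Then $Y\le2+|w|$, and $\sigma<0$ means $\lambda|s+a|<\Dis(u)$. Optimizing over $\lambda$ in \eqref{cost},
\[
|s+a|\lesssim\Omega\,(2+|w|)(1+\Omega/\omega).
\]
Since $|s+a|\gtrsim\omega+\Omega^2/\Lambda$, we obtain
\[
2+\frac1{|W(i\omega)|}\gtrsim\frac{\omega(\omega+\Omega^2/\Lambda)}{\Omega(\omega+\Omega)}\gtrsim\varrho(\omega)\ge\sqrt{\omega/\Lambda}.
\]
So there is $c_3\ge1$ such that $\varrho(\omega)|W(i\omega)|\lesssim1$ for $\omega\ge c_3\Lambda$. For $\omega\le c_3\Lambda$ we have $\varrho\le2c_3$, and $r_N\gtrsim\theta_\nu$ by \eqref{rlow}, so $W_\nu\lesssim1$ by \eqref{radius}. Altogether,
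\begin{equation}\label{supb}
\sup_{\omega>0}\,(1+\varrho(\omega))W_\nu(\omega)\lesssim1.
\end{equation}

\emph{Step 3: the integral term.} If $a\le\Lambda$, then $\Omega\le\sqrt2\Lambda$ and \eqref{supb} suffices. Assume $a\ge\Lambda$. We now use the condition $\Phi\succ0$, through the standard dissipation argument of \cite{Willems}.

Fix a unit vector $d\in\mathbb C^m$. With $\zeta(s)=(s+a)/(s+\Omega)$, set for $0<\omega<\Omega$
\[
\varphi(\omega)=-\overline{\zeta(i\omega)}\,\theta_\nu(\omega)W(i\omega)^*d,\qquad\mathcal J=\int_0^\Omega|\varphi(\omega)|^2d\omega .
\]
Let $(X^\omega,u^\omega)$ be the $i\omega$-mode \eqref{mode} with $w=\theta_\nu(\omega)\varphi(\omega)$. We build it as in Step~1 if $\omega\le c_3\Lambda$, and as in Step~2 with zero derivative at $x=0$ otherwise. Then
\begin{equation}\label{slow}
|u^\omega(0)|\lesssim|\varphi|,\qquad|(u^\omega)'(0)|\lesssim\nu^2|\varphi|,\qquad\Dis(u^\omega)\lesssim\nu^2\frac{\Omega^2}\Lambda|\varphi|^2.
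\end{equation}
The first bound follows from \eqref{supb}. For $\omega>c_3\Lambda$, the second is trivial and the third is \eqref{cost}. For $\omega\le c_3\Lambda$, we have $|w|\lesssim r_N|\varphi|$, so $\|f\|\lesssim\omega^{3/4}|\varphi|$. By \eqref{norms} and \eqref{h}, $u=u^\omega$ satisfies $\|u'\|\lesssim\nu|\varphi|$ and $\|u''\|\lesssim\nu^3|\varphi|$. Since $|u'(0)|^2\le2\|u'\|\|u''\|$, \eqref{slow} follows.

Let $\hat u$ be given by Step~2 at the real frequency $s=\Omega$, with $y_0=y_1=0$ and $\hat u'(0)=d$. Then $(0,\hat u)$ is an $\Omega$-mode and $\Dis(\hat u)\lesssim\nu^2$. For $\lambda>0$ and $t\le0$, consider
\[
(X,u)(t)=\int_0^\Omega e^{i\omega t}(X^\omega,u^\omega)\,d\omega+\lambda e^{\Omega t}(0,\hat u).
\]
It satisfies $\dot z=F\xi$, and $z(t)\to0$ as $t\to-\infty$ by the Riemann--Lebesgue lemma. Integrating $\xi^*\Psi_N\xi\le0$ gives $\int_{-\infty}^0\sigma\,dt\le-z(0)^*\Phi z(0)\le0$.

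In this integral, the term which pairs $C\dot X+aCX$ with $\lambda e^{\Omega t}d$ equals
\[
-\lambda\re\int_0^\Omega\zeta(i\omega)\,\theta_\nu(\omega)\,d^*W(i\omega)\varphi(\omega)\,d\omega=\lambda\mathcal J.
\]
The other terms are bounded by Plancherel's theorem, using \eqref{slow}, $|i\omega+a|\le2\Omega^2/\Lambda$ and $\Dis(u_1+u_2)\le2\Dis(u_1)+2\Dis(u_2)$. We obtain
\[
\lambda\mathcal J\lesssim\nu^2\Big(\frac{\Omega^2}\Lambda\mathcal J+\frac{\lambda^2}\Omega\Big)\qquad\text{for all }\lambda>0 .
\]
Optimizing over $\lambda$ gives $\mathcal J\lesssim\Omega$. Since $a\ge\Omega^2/(2\Lambda)$, we have $|\zeta(i\omega)|\gtrsim\Omega/\Lambda$ on $(0,\Omega)$. Hence $\Omega\int_0^\Omega\theta_\nu^2|W(i\omega)^*d|^2d\omega\lesssim\Lambda^2$. Summing over an orthonormal basis of vectors $d$ bounds the second term of \eqref{Gamma}. With \eqref{supb}, this gives $\Gamma_\nu(\Omega)\lesssim1$ and ends the proof of Theorem~\ref{main}.\qed

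\section{Asymptotic regimes and example}\label{Examples}

We now turn to the relation between order and decay rate suggested in \cite{BSG}. In this section, the constants in $O(\cdot)$ may depend on the system or on the sequence of systems.

\begin{thm}\label{regimes}
\emph{(a)} Let $A$ be Hurwitz, and let $W_0(s)=C(sI-A)^{-1}B$ satisfy $W_0\not\equiv0$ and $|W_0(0)|<1$. For all small $\gamma$, system \eqref{sys} is stable, and $\gamma^{1/4}N_{\min}$ lies between two positive constants.

In \emph{(b)} and \emph{(c)}, let $\gamma=1$ and consider a convergent sequence of stable triplets $(A,B,C)$ of fixed dimensions.

\emph{(b)} If the only root of the limit system in $\Cp$ is a simple root at $0$, then $N_{\min}$ is bounded.

\emph{(c)} Suppose that the only roots of the limit system in $\Cp$ are simple roots $\pm i\omega_0$, with $\omega_0>0$, and that they are poles of its function $W$. Let $-\delta+i\omega_\delta$ be the root which tends to $i\omega_0$, and set
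\[
\tau_N=\frac{N!\,\omega_\delta^{N/2}}{(2N)!},\qquad N_\delta=\min\{N:\ \tau_N^2\le\delta\}.
\]
Then
\[
N_{\min}=N_\delta+O(1),\qquad\text{and in particular}\qquad N_{\min}\sim\frac{\log(1/\delta)}{2\log\log(1/\delta)}.
\]
\end{thm}

\begin{proof}
(a) After rescaling time, $W(s)=W_0(\gamma s)(I-G(s)W_0(\gamma s))^{-1}$, and the roots in $\Cp$ are the zeros of $\det(I-G(s)W_0(\gamma s))$. On $\Cp$, $|G|\le1$ and $G$ vanishes at infinity. So $\sup_{\Cp}|G(s)W_0(\gamma s)|\to|W_0(0)|<1$ as $\gamma\to0$. The system is thus stable for small $\gamma$, and $|W(i\omega)|$ is uniformly comparable to $|W_0(i\gamma\omega)|$. The second bound in \eqref{simple} gives $\mathcal N=O(\gamma^{-1/4})$. Now fix $\omega_1>0$ with $W_0(i\omega_1)\ne0$ and let $\omega=\omega_1/\gamma$. By the first bound, either $\mathcal N^4>\omega$ or $e\mathcal N^2\ge\sqrt\omega|W(i\omega)|$. Theorem~\ref{main} concludes.

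(b) The root near $0$ is unique, hence real. So $\omega|W(i\omega)|$ is bounded uniformly along the sequence, and \eqref{simple} applies.

(c) Near $i\omega_0$, the functions $(s+\delta-i\omega_\delta)W(s)$ converge uniformly to a function which does not vanish at $i\omega_0$. Hence
\begin{equation}\label{res}
|W(i\omega)|=O\Big(\frac1{\delta+|\omega-\omega_\delta|}\Big)\quad(\omega\ge0),\qquad\frac1{|W(i\omega_\delta)|}=O(\delta).
\end{equation}
Rodrigues' formula gives $\int f\Leg_k=\frac1{k!}\int f^{(k)}x^k(1-x)^k$. The weight $x^k(1-x)^k$ concentrates at $x=1/2$, and $\cosh(\mu/2)\sinh(\mu/2)\neq0$. So, for large $k$ and uniformly for $\omega$ near $\omega_0$, the $k$-th moments of $u_{i\omega}$ and $\phi_{i\omega}$ are comparable in modulus to $k!\,\omega^{k/2}/(2k+1)!$. Take $M=N+1$ in \eqref{vs}, and note that $\|g_s\|\le\|g_s''\|$. With the last bound of Lemma~\ref{approx}, we get, for large $N$,
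\begin{equation}\label{tau}
r_N(\omega_\delta)\ge N^{-O(1)}\tau_N^2,\qquad\varepsilon(i\omega)\le N^{O(1)}\tau_N\quad\text{if }|\omega-\omega_\delta|\le1/N.
\end{equation}
Note that $N_\delta\to\infty$ and $\tau_{N+1}/\tau_N=\sqrt{\omega_\delta}/(4N+2)$.

\emph{Step 1: lower bound.} Let $j$ be a large fixed integer and $N=N_\delta-j$. By \eqref{res} and \eqref{tau}, $r_N(\omega_\delta)|W(i\omega_\delta)|\to\infty$. So \eqref{radius} fails, and $N_{\min}>N_\delta-j$ eventually.

\emph{Step 2: two small quantities.} Now let $N=N_\delta+j$, and put
\[
\chi_s(x)=-\int_0^xl_s=-\int_{1-x}^1g_s-\frac{g_s'(1-x)}s .
\]
Clearly $\|\chi_s\|\le\varepsilon(s)$. Also $\|g_s'\|^2\le\|g_s\|\|g_s''\|\le|s|\varepsilon(s)^2$. Since $g_s$ is orthogonal to $\Leg_k$ for $k\le M/2$, \eqref{leg} shows that $x\mapsto\int_{1-x}^1g_s$ has norm $\lesssim\|g_s\|/N$. Hence $\|\chi_s\|\lesssim(|s|^{-1/2}+N^{-1})\varepsilon(s)$. We claim that, for $j$ large,
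\[
\eta_1=\sup_{\omega>0}\omega\,\varepsilon(i\omega)\|\chi_{i\omega}\||W(i\omega)|,\qquad
\eta_2^2=\frac1\pi\int_0^\infty\|v_{i\omega}''\|^2\|\chi_{i\omega}\|^2|W(i\omega)|^2d\omega
\]
both tend to zero. We use \eqref{res} and Lemma~\ref{approx} on three ranges.
\begin{itemize}
\item If $|\omega-\omega_\delta|\le1/N$, both contributions are at most $N^{O(1)}\tau_N^2/\delta$ by \eqref{tau}. This tends to zero if $j$ is large.
\item On the rest of $(0,2\omega_0]$, $|W|=O(N)$, while $\varepsilon\lesssim\theta_{M/2}(2\omega_0)$ decays faster than any power of $N$.
\item On $[2\omega_0,\infty)$, $|W|=O(1/\omega)$. The contribution to $\eta_1$ is $O(N^{-2})$. That to $\eta_2^2$ is at most a constant times
$\int_{2\omega_0}^\infty N^4\min\{1,\omega^2N^{-8}\}(\omega^{-1}+N^{-2})\,\omega^{-2}d\omega=O(N^{-2})$.
\end{itemize}

\emph{Step 3: upper bound.} We may assume $\eta_1,\eta_2\le1/8$ and $|CB|<N+2$. Suppose that \eqref{LMI} is infeasible, and take $S,p,y$ from Lemma~\ref{dual} with $a=0$. Set
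\[
v=v_Sy,\qquad h=p-v,\qquad\rho=Sv-v''=S\,l_S(1-\cdot)y .
\]
Then $h(0)=0$, $h'(1)=v'(1)=0$ and $\Pi_NSh=\Pi_N(h''-\rho)$.

An integration by parts in \eqref{ob1} gives $y=W(S)\int\chi_Sp''$. Lemma~\ref{defect} applied to $u_s$ gives $\int\chi_su_s''=0$. So $\kappa(s):=\int\chi_sv_s''$ equals $\int\chi_sg_s''$, and $|\kappa W|\le\eta_1$ on the imaginary axis. As $\kappa W$ vanishes at infinity, the same bound holds on $\Cp$. Therefore
\[
y=\big[(I-\kappa W)^{-1}W\big](S)\int\chi_Sh'',
\]
and Lemma~\ref{calc} gives $\|\rho\|\le2\eta_1\|h''\|$ and $\|R^{1/2}v'\|\le\|R^{1/2}v''\|\le2\eta_2\|h''\|$. Moreover,
\[
\|R^{1/2}\Pi_Nh\|^2=2\ip{\Pi_N(h''-\rho)}h\le4\|h''\|^2.
\]
Integrating by parts, and using $v''\in\mathbb P_N$, we find
\begin{align*}
-\ip{Sy}{v'(0)}&=\tfrac12\|R^{1/2}v'\|^2+\ip{v''+\rho}{v''},\\
-\ip{Sy}{h'(0)}&=\ip{Sv}{h''}-\ip{Sv''}h=\ip{v''+\rho}{h''}-\ip{Rv''}{\Pi_Nh}+\ip{v''}{h''-\rho}.
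\end{align*}
Add these identities and subtract $\|p''\|^2=\|v''+h''\|^2$. By \eqref{ob2},
\[
0\le\tfrac12\|R^{1/2}v'\|^2-\ip{Rv''}{\Pi_Nh}+\ip\rho{h''}-\|h''\|^2\le(2\eta_2^2+4\eta_2+2\eta_1-1)\|h''\|^2 .
\]
So $h''=0$. Then $h=0$, $y=0$ and $p=0$, which contradicts \eqref{ob2}. Thus $N_{\min}\le N_\delta+j$ eventually. Finally, Stirling's formula gives $\log\tau_N^{-2}=2N\log N+O(N)$, whence the stated equivalent.
\end{proof}

The example of \cite{BSG} depends on a gain $K>0$:
\[
A=\left[\begin{smallmatrix}0&0&1&0\\0&0&0&1\\-10-K&10&0&0\\5&-15&0&-1/4\end{smallmatrix}\right],\qquad
B=\left[\begin{smallmatrix}0\\0\\1\\0\end{smallmatrix}\right],\qquad
C=\left[\begin{smallmatrix}K&0&0&0\end{smallmatrix}\right].
\]
The characteristic polynomial of $A$ is $(s^2+10+K)(s^2+s/4+15)-50$. Its coefficients are positive and its third Hurwitz determinant equals $25/8$, so $A$ is Hurwitz. Also $W_0(0)=K/(K+20/3)\in(0,1)$. By Theorem~\ref{regimes}(a), for each $K>0$ the system is stable for all small $\gamma$, and the order needed to certify this grows like $\gamma^{-1/4}$. A stability chart computed with a bounded order, such as the one in \cite{BSG}, must therefore miss stable systems once $\gamma$ is small enough.

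\section{Conclusion and future works}

The Legendre LMIs of \cite{BSG} characterize the exponential stability of \eqref{sys}, and the frequency response determines their smallest feasible order up to a constant factor. A small decay rate does not in itself require a large order. The order stays bounded when a simple real root approaches the origin, and grows only like $\log(1/\delta)/\log\log(1/\delta)$ for a lightly damped oscillation. A small diffusivity is more costly, since the order can then grow like $\gamma^{-1/4}$.

We have not evaluated the constants in \eqref{sharp}, and we do not know whether $\gamma^{1/4}N_{\min}$ has a limit in Theorem~\ref{regimes}(a). It would also be natural to apply the duality argument to other boundary conditions, to reaction terms, and to the delay hierarchy of \cite{SG,BSGdelay}.

\end{document}
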